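\documentclass{article}

\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact surface amplitudes and an exact scaling function for percolation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The mean number of percolation clusters in a two-dimensional strip is found
exactly in the scaling limit, for every ratio of width to correlation
length, in terms of a Painlev\'e III function. For a wide strip the leading
term returns Seaton's ratio $\tilde R^+_\xi$, and the next gives the
universal surface ratios $-(\sqrt3+1)/4$ and $(\sqrt3-1)/4$. The density of
crossing clusters is also obtained, as is the surface amplitude of the
$q$-state Potts model for any weight of the clusters touching the wall.
The derivation uses the Bethe ansatz for an open $A_2^{(2)}$ model, related
to the Potts model through the perturbation $\phi_{2,1}$.
\end{abstract}

The mean number of clusters plays the part of a free energy in percolation.
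It is the derivative at $q=1$ of the logarithm of the random cluster
partition function \cite{FK}, and so can be studied through the $q$-state
Potts model. For $0<q<4$ the scaling limit of that model is the
$\phi_{2,1}$ perturbation of a conformal field theory, with
\begin{equation*}
\sqrt q=2\cos\gamma,\qquad \gamma=\frac{\pi}{t+1},\qquad
c=1-\frac{6}{t(t+1)},\qquad \nu=\frac{2t}{3(t-1)} .
\end{equation*}
Percolation has $t=2$ and $\nu=4/3$.

Exact {\it amplitudes} are much scarcer than exact {\it exponents}. Seaton
\cite{S1} obtained $\tilde R_\xi^+=(40/27\sqrt3)^{1/2}$ from the dilute A
model, and went on to other values of $q$ \cite{S2}. If $m$ is the inverse of
the true correlation length below $p_c$, her result says that the number of
clusters per unit area has singular part $-m^2/2\sqrt3$. Most other bulk
ratios are known in the two-kink approximation \cite{DC}, and the Potts
ground state on a cylinder obeys a known integral equation \cite{DT}.

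Less is known when there are walls. Chim \cite{Ch} found the reflection
amplitudes of the kinks, and the surface exponents of the dilute A model are
given in \cite{BFZ}. A critical strip of width $W$ is crossed by
$\sqrt3/4W$ clusters per unit length \cite{Ca}, and Delfino and Viti
\cite{DV} gave one- and two-kink terms of this density for $mW\gg1$. We know
of no exact surface amplitude for percolation, and no exact off-critical
scaling function on a strip. Both are derived in this letter: the amplitudes
in (\ref{surf})--(\ref{gen}), and the scaling functions in
(\ref{Nw})--(\ref{Nx}).

Consider a strip with free walls, and give each cluster touching the right
wall a weight $y>0$ in place of $q$. Following \cite{JS}, write
\begin{equation}
y=\sqrt q\,\frac{\sin(\ell+1)\gamma}{\sin \ell\gamma},\qquad
\ell=\frac{t\beta}{\pi\nu},\qquad 0<\beta<\pi\nu .\label{y}
\end{equation}
The right wall is free ($y=q$) at $\beta=\pi\nu-2\pi/3$ and fixed ($y=1$) at
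$\beta=2\pi/3$. The critical ground state has conformal weight
$h=(\ell^2-1)/4t(t+1)$ \cite{JS}. Let $E$ be the free energy per unit length,
less a background which is linear in $W$ and analytic in the reduced
temperature $\tau$. On either side of the transition $m\propto|\tau|^\nu$ is
the kink mass. For $mW\gg1$,
\begin{equation*}
E\simeq\mathcal EW+f^\pm(q)+f^\pm(y),
\end{equation*}
where the upper sign refers to high temperature, or $p<p_c$. The ratios
$\mathcal E/m^2$ and $f^\pm/m$ are universal. For percolation, let
$\mathcal N$ be the number of clusters per unit length and $\mathcal N_w$ the
number which touch the right wall, again without backgrounds. Then
\begin{equation}
\mathcal N_w=-\partial_yE,\qquad \mathcal N=\mathcal N_w-\partial_qE
\qquad\text{at } q=y=1.\label{defN}
\end{equation}

The solvable model to be used is the open $A_2^{(2)}$, or dilute O($n$),
model of Yung and Batchelor \cite{YB}. We take $N$ columns of spacing
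$\delta$, with alternating inhomogeneities $\pm\Theta$ which generate the
mass, as in the light-cone construction \cite{DdV}. For $0<x<2\pi\nu$ define
\begin{gather*}
\varphi_x(\theta)=2\arctan\Big(\cot\frac{x}{2\nu}\tanh\frac{\theta}{2\nu}\Big)
=\int\frac{dk}{k}\,a_x(k)\sin k\theta,\\
a_x(k)=\frac{\sinh k(\pi\nu-x)}{\sinh\pi\nu k},\qquad
\sigma=\varphi_{2\pi/3}-\varphi_{\pi/3}.
\end{gather*}
Integrals without limits run over the real line. The ground state has $N$
positive Bethe roots, which satisfy $Z(\theta_j)=2\pi j$ with
\begin{align}
Z(\theta)={}&N\big[\varphi_{\pi/3}(\theta-\Theta)+\varphi_{\pi/3}(\theta+\Theta)\big]
+\varphi_{x_1}(\theta)+\varphi_{x_2}(\theta)\nonumber\\
&+\sigma(2\theta)-\sum_j\big[\sigma(\theta-\theta_j)+\sigma(\theta+\theta_j)\big].
\label{Z}
\end{align}
Its energy, up to a constant, is
\begin{equation}
\frac1{2\delta}\sum_j\big[\varphi_{\pi/3}(\Theta+\theta_j)
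+\varphi_{\pi/3}(\Theta-\theta_j)\big].\label{Elat}
\end{equation}
These are equations (2.20), (2.21) and (2.28)--(2.33) of the second paper in
\cite{YB}, with $\lambda=\pi/6\nu$, $u_j=\theta_j/\nu$ and $iu=\Theta/\nu$.
Each wall there has $x=\pi/6$ or $x=\pi\nu+\pi/6$. The inhomogeneities are
arbitrary, however, and an extra column with inhomogeneity $i(x+\pi/3)$
changes $\varphi_x$ into $\varphi_{x+2\pi/3}$. For irrational $\nu$ the values
reached in this way are dense modulo $2\pi\nu$, so $x_2$ may be treated as
continuous. We choose
\begin{equation*}
x_1=\pi/6,\qquad x_2=\pi\nu+\beta-\pi/2 .
\end{equation*}

The points at which $Z\in2\pi\mathbb Z$ are $0$ and $\pm\theta_j$. Their
density exceeds $Z'/2\pi$ by the derivative of
$L(\theta)=-\pi^{-1}\,{\rm Im}\ln(1-e^{iZ(\theta+i0)})$. Set
\begin{gather*}
\rho(k)=2\sum_j\cos k\theta_j,\qquad
\Delta(k)=k\int L(\theta)\sin k\theta\,d\theta,\\
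D(k)=1+a_{2\pi/3}(k)-a_{\pi/3}(k)=a_{\pi/3}(k)\big(2\cosh\tfrac{\pi k}{3}-1\big),\\
B(k)=a_{x_1}(k)+a_{x_2}(k)+D(k/2)-2 .
\end{gather*}
The Fourier transform of $Z'/2\pi$ is $\rho+1-\Delta$, and (\ref{Z}) becomes
\begin{equation}
D\rho=2Na_{\pi/3}\cos k\Theta+B+\Delta .\label{rho}
\end{equation}
The energy (\ref{Elat}) is
$(2\delta)^{-1}\int dk\,k^{-1}a_{\pi/3}\,\rho\sin k\Theta$.

Now let $\Theta\to\infty$ with $W=N\delta$ and $m=2\sqrt3e^{-\Theta}/\delta$
fixed. As usual the limit is taken inside $\Delta$, which discards the modes
at the cutoff \cite{DdV}, and the $k$ integrals are evaluated by residues.
The poles at $k=in/\nu$ give integer powers of
$e^{-\Theta/\nu}\propto|\tau|$, which form the background. The pole at $k=i$,
where $2\cosh(\pi k/3)-1$ has derivative $i\pi/\sqrt3$, gives
\begin{align}
Z(\theta)&=2mW\sinh\theta+\int\frac{dk}{k}\sin k\theta
\Big[\frac{B+\Delta}{D}+1-\Delta\Big],\label{NLIE}\\
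E&=-\frac{m^2W}{4\sqrt3}\,a_{\pi/3}(i)-\frac m2\big[B(i)+\Delta(i)\big].\label{E}
\end{align}
Moving the contour in $L$ upwards shows that $\Delta$ is entire, and
exponentially small for large $mW$. A hole at $\theta$ adds $-2\cos k\theta$
to $\Delta$ and so costs $m\cosh\theta$. Thus $m$ is the kink mass.

This lattice model is not the Potts model, and the relationship between them
needs some comment. In the bulk both realize the perturbation $\phi_{2,1}$
\cite{DT}. For $mW\to0$ the standard evaluation \cite{DdV,YB} of (\ref{NLIE})
and (\ref{E}) gives
\begin{equation*}
E\simeq\frac\pi W\Big[\frac{B(0)^2}{8D(0)}-\frac1{24}\Big]
=\frac\pi W\Big(h-\frac c{24}\Big),
\end{equation*}
since $B(0)=-\ell/t$ and $D(0)=(t+1)/2t$. This is the weight belonging to
(\ref{y}). The free wall acts as the identity boundary condition, so the
perturbation stays within the one Virasoro module of weight $h$. The
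perturbation series for $E$ is then fixed by $c$ and $h$, apart from the scale
and sign of the coupling.

The scale is set by $m$, and the sign can be read from the reflection
amplitude. By (\ref{NLIE}), a hole reflected from a wall with $x=\pi/6$
acquires the phase $\int dk\,k^{-1}b(k)\sin k\theta$, where
\begin{align*}
b(k)&=\frac{2a_{\pi/6}(k)+D(k/2)-2}{2D(k)}+1-\frac1{2D(k/2)}\\
&=\frac{1}{2\cosh\frac{\pi k}2}\left[1+
\frac{\sinh\frac{\pi k}2(\nu-\frac16)-\sinh\frac{\pi k}2(\frac{11}6-\nu)}
{2\sinh\frac{\pi k}2(\nu-\frac13)\cosh\frac{\pi k}4}\right].
\end{align*}
This is exactly Chim's amplitude for a fixed wall at low temperature
(equations (26) and (27) of \cite{DV}), which is dual to a free wall at high
temperature. We therefore identify (\ref{E}) with the free energy of the
Potts strip at high temperature. This identification is the boundary version
of the one made in \cite{S1}. It is assumed, together with the Bethe ansatz of
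\cite{YB} and the usual analyticity of its scaling limit. What follows is
exact in that sense; it is not a rigorous theorem about lattice percolation.

The amplitudes are obtained by dropping $\Delta$ from (\ref{E}). The bulk term
\begin{equation*}
\mathcal E=-\frac{m^2\sin\pi(\nu-\frac13)}{4\sqrt3\,\sin\pi\nu}
\end{equation*}
is that of \cite{S1,S2}. Dividing $-mB(i)/2$ between the two walls gives
\begin{equation}
\frac{f^+(y)}{m}=\frac{\sqrt3+1}{8}+\frac{\sqrt3-1}{8}\cot\frac{\pi\nu}2
-\frac{\cos\beta}{2\sin\pi\nu},\qquad f^-(y)=f^+(q/y).\label{surf}
\end{equation}
The second relation, which sends $\beta$ to $\pi\nu-\beta$, is planar duality:
the numbers of direct and dual clusters touching a wall have a fixed sum.
At integer $\nu$ the poles combine with the background to give logarithms.
For a free wall (\ref{surf}) reads
\begin{equation*}
\frac{f^\pm(q)}{m}=\frac18\Big[1+\sqrt3\cot\frac{\pi\nu}2
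\mp\Big(\sqrt3+\tan\frac{\pi\nu}2\Big)\Big],
\end{equation*}
which vanishes at $\nu=4/3$, as it must. There $d(\pi\nu)/dq=-\sqrt3$. Hence
the excess number of percolation clusters per unit length of a free wall has
singular part $R_s^\pm m$, with
\begin{equation}
R_s^+=-\frac{\sqrt3+1}{4},\qquad R_s^-=\frac{\sqrt3-1}{4},\qquad
\frac{R_s^+}{R_s^-}=-(2+\sqrt3).\label{Rs}
\end{equation}
At $q=1$ we also have $y=\frac12+\frac{\sqrt3}2\cot\frac\beta2$. If $n_w$
clusters touch a long wall, the singular part of $\ln\langle y^{n_w}\rangle$
per unit length is therefore
\begin{equation}
-f^+(y)=\frac{\sqrt3}{2}\,\frac{y(1-y)}{1-y+y^2}\,m,\qquad
-f^-(y)=\frac{\sqrt3}{2}\,\frac{y-1}{1-y+y^2}\,m .\label{gen}
\end{equation}
This gives an exact universal amplitude for every cumulant of $n_w$. That of
the mean is $\mp\sqrt3/2$.

We turn to finite $W$, where both derivatives in (\ref{defN}) can be expressed
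through one function. For $\nu$ near $4/3$, let $Q(\vartheta)$ be the scaling
limit of
$\prod_j\cosh\frac{\vartheta-\theta_j}{2\nu}\cosh\frac{\vartheta+\theta_j}{2\nu}$.
A divergent factor $\exp[{\rm const}\cdot\cosh(\vartheta/\nu)]$ is removed; it
cancels the $N$-dependent term in the Bethe equations. The function $Q$ is
entire, even and $2\pi i\nu$-periodic. By (\ref{rho}), for
$|{\rm Im}\,\vartheta|<\pi\nu$,
\begin{equation}
\ln Q=\frac{mW\cosh\vartheta}{\sin\pi\nu}+\int\frac{dk}{2k}\,
\frac{B(1-\cos k\vartheta)-\Delta\cos k\vartheta}{D\sinh\pi\nu k},\label{Q}
\end{equation}
which also fixes its normalization.

The first derivative comes from a reciprocity relation, of the kind which
follows from a Yang--Yang action \cite{Lu}. Equation (\ref{NLIE}) has the form
$Z=Z_0+K*L$ with an even kernel $K$, and a variation of $Z$ changes $L$ by
$(L'/Z')\,\delta Z$. The linear map from $\delta Z_0$ to $\delta L$ is thus
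symmetric, and
\begin{equation*}
\int\partial_WZ_0\;\partial_\beta L\,d\theta
=\int\partial_\beta Z_0\;\partial_WL\,d\theta .
\end{equation*}
The left side is $-2m\,\partial_\beta\Delta(i)$. Since
$\partial_\beta B=-k\cosh k(\beta-\frac\pi2)/\sinh\pi\nu k$, the right side is
twice the $W$ derivative of the $\Delta$ term in (\ref{Q}) at
$\vartheta=i(\beta-\frac\pi2)$. It follows that
\begin{equation}
\partial_\beta E=\tfrac12\,\partial_W\ln Q\big(i\beta-\tfrac{i\pi}2\big),\label{rec}
\end{equation}
because the terms without $\Delta$ equal $m\sin\beta/(2\sin\pi\nu)$ on both
sides. For percolation $\beta=2\pi/3$ and $dy/d\beta=-1/\sqrt3$, so
\begin{equation}
\mathcal N_w=\tfrac{\sqrt3}{2}\,\partial_W\ln Q(i\pi/6).\label{first}
\end{equation}

For the second derivative keep $\beta=2\pi/3$ and vary $\nu$. Then
$B(k)=a_{2\pi/3}(k/2)-1$, and the Bethe equations say that at each zero of $Q$
\begin{equation}
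\frac{Q(\vartheta+\frac{2\pi i}3)\,Q(\vartheta-\frac{\pi i}3)}
{Q(\vartheta-\frac{2\pi i}3)\,Q(\vartheta+\frac{\pi i}3)}
=-\frac{\sinh[(\vartheta+\frac{\pi i}3)/\nu]}{\sinh[(\vartheta-\frac{\pi i}3)/\nu]}.
\label{BAE}
\end{equation}
Put $\kappa=1/(\nu-\frac13)$. For large $\vartheta$, the poles of (\ref{Q}) at
$k=0$, $i$ and $i\kappa$ give
\begin{equation}
\ln Q=\frac{mWe^{\vartheta}}{2\sin\pi\nu}-\frac{\kappa\vartheta}{3\nu}+{\rm const}
+Ie^{-\vartheta}+Je^{-\kappa\vartheta}+O(e^{-2\vartheta/\nu}).\label{asy}
\end{equation}
The constant is independent of $W$, and comparison with (\ref{E}) shows that
\begin{equation*}
I=-\frac{2\sqrt3\,E}{m\sin(\pi/\kappa)} .
\end{equation*}

The terms $I$ and $J$ merge at $q=1$, where $\kappa=1$. They can be separated
because $J$ vanishes. To see this, take $\nu$ generic and consider
\begin{equation*}
d(\vartheta)=\frac{\sinh(\vartheta/\nu)\,Q(\vartheta)}
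{Q(\vartheta+\frac{\pi i}3)\,Q(\vartheta-\frac{\pi i}3)} .
\end{equation*}
It is odd and periodic, and by (\ref{BAE}) the two poles produced by each zero
of $Q$ have opposite residues. Partial fractions, as in \cite{PS}, give
$d(\vartheta)=R(\vartheta+\frac{\pi i}3)-R(\vartheta-\frac{\pi i}3)$, where $R$
is $2\pi i\nu$-periodic with poles only at the zeros of $Q$. By (\ref{asy}),
\begin{equation*}
d(\vartheta)\propto e^{\kappa\vartheta}+J\big(1-2\cos\tfrac{\pi\kappa}3\big)+o(1).
\end{equation*}
If $J\ne0$, the expansion of $R$ contains a term linear in $\vartheta$, and
that of $R(\vartheta+i\pi/\kappa)-R(\vartheta-i\pi/\kappa)$ contains a non-zero
constant. By periodicity, however, this difference equals
$-d(\vartheta+i\pi\nu)$, which (\ref{Q}) shows to decay like
$\exp(-\sqrt3\,mW\cosh\vartheta)$. Hence $J=0$. Since
$\sin(\pi/\kappa)\simeq\sqrt3\,(q-1)$, we conclude that
\begin{equation}
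\mathcal N-\mathcal N_w=\tfrac12mI,\label{second}
\end{equation}
where $I$ is the coefficient of $e^{-\vartheta}$ in $\ln Q$ at $q=1$.

It remains to find $Q$ at $\nu=4/3$. A Painlev\'e function is known to describe
polymers on a cylinder \cite{FS}, and periodic $A_2^{(2)}$ Bethe equations are
known to arise from the linear problem of the Tzitz\'eica equation \cite{ODE}.
We use a particular case of that linear problem, and find a combination of its
solutions which satisfies the open equations (\ref{BAE}). Let $u(s)$ be the
smooth even solution \cite{DW} of
\begin{equation}
u''+\frac{u'}{s}=4\big(e^{u}-s^2e^{-2u}\big),\qquad
u-\tfrac23\ln s\to0\quad(s\to\infty),\label{P3}
\end{equation}
which is a form of Painlev\'e III. With $s^2=z\bar z$, it makes the system
\begin{equation}
\psi_{zz}=u_z\psi_z-ze^{-u}\psi_{\bar z},\qquad
\psi_{z\bar z}=e^u\psi,\qquad
\psi_{\bar z\bar z}=u_{\bar z}\psi_{\bar z}-\bar ze^{-u}\psi_z\label{lin}
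\end{equation}
compatible. Put
\begin{gather*}
z=se^{3\vartheta/4},\qquad \bar z=se^{-3\vartheta/4},\qquad
r=\tfrac32s^{4/3}=\tfrac{2}{\sqrt3}\,mW,\\
v=u-\tfrac23\ln s,\qquad \partial_\pm=r\partial_r\pm\partial_\vartheta .
\end{gather*}
Let $\psi$ be the solution which decays fastest along the positive axis. It is
unique up to scale, and so even in $\vartheta$. The WKB analysis of \cite{ODE}
gives $\psi\simeq e^{-r\cosh\vartheta}$ for $|{\rm Im}\,\vartheta|<4\pi/3$, when
$r$ or $|{\rm Re}\,\vartheta|$ is large. We claim that, up to a numerical factor,
\begin{equation}
Q=\frac{e^{-v}\,G}{\sinh(3\vartheta/4)},\qquad
G=s^{-1/3}\big(e^{-3\vartheta/4}\psi_z-e^{3\vartheta/4}\psi_{\bar z}\big).\label{sol}
\end{equation}
This is entire, because $G$ is odd and $8\pi i/3$-periodic. Three things must
be checked: the Bethe equations, the choice of state, and the normalization.

The rotated functions $g^\pm=\psi(\vartheta\pm\frac{\pi i}3)$ solve (\ref{lin})
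with the signs of the two $e^{-u}$ terms reversed. Differentiation shows that
$\chi=e^{-u}(g^+_zg^-_{\bar z}-g^+_{\bar z}g^-_z)$ solves (\ref{lin}) itself, with
\begin{equation*}
\chi_z=g^+_zg^--g^+g^-_z,\qquad \chi_{\bar z}=g^+g^-_{\bar z}-g^+_{\bar z}g^- .
\end{equation*}
Its decay identifies it as $i\sqrt3\,\psi$. Since
$G(\vartheta\pm\frac{\pi i}3)=\mp is^{-1/3}
(e^{-3\vartheta/4}g^\pm_z+e^{3\vartheta/4}g^\pm_{\bar z})$, we obtain
\begin{equation*}
G(\vartheta+\tfrac{\pi i}3)\,\psi(\vartheta-\tfrac{\pi i}3)
+G(\vartheta-\tfrac{\pi i}3)\,\psi(\vartheta+\tfrac{\pi i}3)=\sqrt3\,G(\vartheta).
\end{equation*}
Evaluate this at the two points $\pm\pi i/3$ away from a zero of $G$, and
eliminate $\psi$. The result is (\ref{BAE}).

Next, the functions $\psi(i^jz,i^{-j}\bar z)$, $j=0,\dots,3$, all solve
(\ref{lin}). Their alternating sum vanishes at the origin together with its
first derivatives, and therefore vanishes identically. Hence
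\begin{equation}
\sum_{j=0}^3(-1)^j\psi\big(\vartheta+\tfrac{2\pi ij}3\big)=0,\qquad
\sum_{j=0}^3G\big(\vartheta+\tfrac{2\pi ij}3\big)=0 .\label{four}
\end{equation}
For large $r$ we have $G\simeq2\sinh(\vartheta/2)\,e^{-r\cosh\vartheta}$ in the WKB
strip, and (\ref{four}) continues this to its edge. The zeros of $Q$ are found
at $\vartheta=\theta+4\pi i/3$, with $\theta$ real and
\begin{equation*}
2mW\sinh\theta+2\arctan\big(3^{-1/2}\tanh\tfrac\theta2\big)=2\pi j,
\qquad j=\pm1,\pm2,\dots .
\end{equation*}
These are the ground state roots given by (\ref{NLIE}), in which now
$B/D+1=\sinh(\pi k/3)/\sinh\pi k$. For large $W$ that equation has a unique
solution with $\Delta$ small, found by iteration. Analyticity in $W$ extends
the identification to all widths.

Lastly, the middle equation of (\ref{lin}) reads
$\partial_+\partial_-\psi=r^2e^v\psi$. Expanding it for large $\vartheta$ gives
\begin{gather*}
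\psi\simeq e^{-r\cosh\vartheta}(1+\mu e^{-\vartheta}),\qquad
r\mu=\int_r^\infty(e^v-1)\,r\,dr,\\
\partial_+\psi\simeq-re^{\vartheta}\psi,\qquad
\partial_-\psi\simeq-re^{v-\vartheta}(1+v_re^{-\vartheta})\,\psi .
\end{gather*}
As $rG=(e^{-3\vartheta/2}\partial_+-e^{3\vartheta/2}\partial_-)\psi$, the function
(\ref{sol}) has the form (\ref{asy}), with a constant independent of $W$. This
establishes the claim, and also gives
\begin{equation}
I=\mu-\tfrac12r+v_r-e^{-v}.\label{I}
\end{equation}

Two constants are needed. Equation (\ref{P3}) is
$v_{rr}+v_r/r=e^v-e^{-2v}$, with $rv_r\to-\frac12$ at $r=0$. Multiply it by $r$,
and by $r^2v_r$, and integrate. The integrals $I_1$ of $r(e^v-1)$ and $I_2$ of
$r(e^{-2v}-1)$ over $r>0$ then obey $I_1-I_2=\frac12$ and $2I_1+I_2=\frac18$, so
$I_1=\frac5{24}$. For the other constant, note that on $\bar z=0$ the function
$w=\psi_{\bar z}$ satisfies $w'''=-zw$ and $w''(0)=e^{u(0)}w(0)$. The decaying
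solution is $\int e^{izk+k^4/4}dk$, taken from $e^{3\pi i/4}\infty$ to
$e^{\pi i/4}\infty$. Therefore
\begin{equation}
e^{u(0)}=\frac{2\Gamma(3/4)}{\Gamma(1/4)},\qquad u'(0)=0 .\label{u0}
\end{equation}

By (\ref{first}), $Q$ is needed on the line $z=se^{i\pi/8}$. There write
$\sqrt2\,e^{-i\pi/8}\psi_z=-e^{u/2}(X-iY)$ with $X$ and $Y$ real, so that
$Q\propto|s|^{1/3}e^{-u/2}Y$. The system (\ref{lin}) becomes
\begin{equation*}
X'=-se^{-u}X-e^{u/2}\psi,\quad Y'=se^{-u}Y-e^{u/2}\psi,\quad
\psi'=-e^{u/2}(X+Y).
\end{equation*}
All three functions are positive at large $s$, and remain so as $s$ decreases.
The combination $2XY-\psi^2$ is constant, and is zero because it decays. With
$e^{2\omega}=X/Y$ we get $Y'/Y=se^{-u}-\sqrt2\,e^{u/2+\omega}$ and
\begin{equation}
\omega'=\sqrt2\,e^{u/2}\sinh\omega-se^{-u},\qquad e^{2\omega(0)}=1+\sqrt2 .\label{ric}
\end{equation}
The initial value is $\cot(\pi/8)$, because $\psi_z$ is real at the origin.

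The scaling functions now follow from (\ref{first}), (\ref{second}) and
(\ref{I}). At finite $W$ they are analytic in $s\propto p_c-p$, so one formula
covers both phases. Let
\begin{equation*}
s=\pm\big(4mW/3\sqrt3\big)^{3/4},
\end{equation*}
with the upper sign for $p<p_c$, and let $u$ and $\omega$ be given by
(\ref{P3}), (\ref{u0}) and (\ref{ric}). Then
\begin{align}
W\mathcal N_w&=\frac{3\sqrt3}{8}\Big[\frac13-\frac{su'}2+s^2e^{-u}
-\sqrt2\,s\,e^{u/2+\omega}\Big],\label{Nw}\\
W\mathcal N&=\frac{5\sqrt3}{96}-\frac{3\sqrt3}{4}\int_0^s s'e^{u(s')}ds'
-\frac{3\sqrt6}{8}\,s\,e^{u/2+\omega}.\label{N}
\end{align}
The density $\mathcal N_\times$ of clusters which touch both walls is
\begin{equation}
\mathcal N_\times(s)=\mathcal N_w(s)+\mathcal N_w(-s).\label{Nx}
\end{equation}
To see this, take site percolation on the triangular lattice and follow the
hulls which start on the right wall. A hull which returns uses two colour
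changes along the wall. It is the outer boundary of one non-crossing cluster,
open or closed. A hull which crosses uses one colour change, and there are two
such hulls for each open crossing cluster. Exchanging colours reverses $s$, and
the density of colour changes belongs to the background, which gives (\ref{Nx}).

These results can be compared with earlier ones in both limits. As
$s\to\pm\infty$ we have $e^\omega\to(\sqrt3\pm1)/\sqrt2$, and (\ref{N}) becomes
\begin{equation*}
\mathcal N\simeq-\frac{m^2W}{2\sqrt3}+2R_s^\pm m .
\end{equation*}
The first term is the result of \cite{S1}, and the second agrees with
(\ref{Rs}). At $s=0$, (\ref{N}) gives the conformal value
$(\pi/24)\,dc/dq=5\sqrt3/96$ (compare \cite{KZ}), and (\ref{Nx}) gives Cardy's
$\sqrt3/4$ \cite{Ca}. Every further Taylor coefficient is another exact
universal number. For instance, with $g=e^{u(0)}$,
\begin{align*}
W\mathcal N_\times&=\frac{\sqrt3}{4}\Big[1-3\big((1+\sqrt2)g-g^{-1}\big)s^2+O(s^4)\Big]\\
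&=\frac{\sqrt3}{4}\Big[1-0.3092\ldots(mW)^{3/2}+\cdots\Big].
\end{align*}

The sharpest comparison is with the kink expansion of \cite{DV}. The first
relation in (\ref{four}) gives the jump of $e^{r\cosh\vartheta}\psi$ between
${\rm Im}\,\vartheta=\pm\pi$. Cauchy's formula then yields, to leading order and
for $|{\rm Im}\,\vartheta|<5\pi/6$,
\begin{equation*}
e^{r\cosh\vartheta}\psi\simeq1+\frac1{4\pi}\int
\frac{e^{-2mW\cosh\theta}\,d\theta}{\cosh(\vartheta-\theta)+\sqrt3/2},\qquad
v\simeq\frac{\sqrt3}{\pi}K_0(2mW).
\end{equation*}
Reversing $s$ moves $\vartheta$ from $\pi i/6$ to $3\pi i/2$. By (\ref{four}),
\begin{equation*}
G(\tfrac{3\pi i}2)=-G(\tfrac{5\pi i}6)-G(\tfrac{\pi i}6)-G(-\tfrac{\pi i}2),
\end{equation*}
and at $5\pi i/6$ the pole at $\theta=0$ contributes half its residue. With
$C=\cosh\theta$ and $A=(3-\sqrt3)/2$, the outcome is
\begin{equation*}
\frac{\mathcal N_\times}{m}=Ae^{-mW}+\frac{A^2}{\sqrt3}\,e^{-2mW}
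+\frac3\pi\int_0^\infty\frac{C^2(C-\sqrt3/2)}{C^2-1/4}\,e^{-2mWC}d\theta
+O(e^{-3mW}).
\end{equation*}
The first term is that of Delfino and Viti. So is the integral, since at $q=1$
their combination $|K_1-K_0|^2-|K_2|^2$ of boundary amplitudes reduces to
$6C(C-\sqrt3/2)/(C^2-1/4)$.

The middle term is absent from \cite{DV}, and at $mW=1$ it adds $0.031$ to their
value $0.279$. It has the form expected from the interaction of two kinks
emitted at rest. Indeed, in the notation of \cite{Ch}, the phase of
$[S_3+(q-2)S_2]/[S_1+(q-3)S_0]$ at $q=1$ has slope $1/\sqrt3$ at zero rapidity.

Each crossing cluster contributes two units to the mean conductance at the spin
quantum Hall transition \cite{Ca,GLR}, so (\ref{Nx}) also gives the scaling
function of that conductance for a wide sample. Ratios which involve the mean
cluster size require correlation functions, and remain out of reach of the
present method.

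\begin{thebibliography}{99}
\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn, Physica 57 (1972) 536.
\bibitem{S1} K. A. Seaton, An exact universal amplitude ratio for percolation,
hep-th/0110282.
\bibitem{S2} K. A. Seaton, hep-th/0111144.
\bibitem{DC} G. Delfino and J. L. Cardy, Nucl. Phys. B 519 (1998) 551;
G. Delfino, J. Viti and J. Cardy, J. Phys. A 43 (2010) 152001.
\bibitem{DT} P. Dorey and R. Tateo, hep-th/9910102; P. Dorey, A. Pocklington and
R. Tateo, Nucl. Phys. B 661 (2003) 464.
\bibitem{Ch} L. Chim, J. Phys. A 28 (1995) 7039, hep-th/9404118.
\bibitem{BFZ} M. T. Batchelor, V. Fridkin and Y.-K. Zhou, cond-mat/9511090.
\bibitem{Ca} J. Cardy, Phys. Rev. Lett. 84 (2000) 3507.
\bibitem{DV} G. Delfino and J. Viti, arXiv:1110.6355.
\bibitem{JS} J. L. Jacobsen and H. Saleur, Nucl. Phys. B 788 (2008) 137.
\bibitem{YB} C. M. Yung and M. T. Batchelor, Nucl. Phys. B 435 (1995) 430;
hep-th/9506074.
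\bibitem{DdV} C. Destri and H. J. de Vega, Nucl. Phys. B 438 (1995) 413.
\bibitem{Lu} S. L. Lukyanov, Nucl. Phys. B 853 (2011) 475.
\bibitem{PS} G. P. Pronko and Yu. G. Stroganov, J. Phys. A 32 (1999) 2333.
\bibitem{FS} P. Fendley and H. Saleur, Nucl. Phys. B 388 (1992) 609;
Al. B. Zamolodchikov, Nucl. Phys. B 432 (1994) 427.
\bibitem{ODE} P. Dorey, S. Faldella, S. Negro and R. Tateo, arXiv:1209.5517,
following S. L. Lukyanov and A. B. Zamolodchikov, JHEP 07 (2010) 008.
\bibitem{DW} D. Dumas and M. Wolf, Geom. Funct. Anal. 25 (2015) 1734. For the
Painlev\'e form and its connection formulae, due to Kitaev, see M. A. Guest,
A. R. Its, M. Kosmakov, K. Miyahara and R. Odoi, arXiv:2309.16550.
\bibitem{KZ} P. Kleban and R. M. Ziff, Phys. Rev. B 57 (1998) R8075.
\bibitem{GLR} I. A. Gruzberg, A. W. W. Ludwig and N. Read, Phys. Rev. Lett. 82
(1999) 4524.
\end{thebibliography}

\end{document}
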